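\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[Brown measure of a sum with an elliptic operator]{A short proof of the
Brown measure formulas for the sum of an elliptic operator and a free random
variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x$ be an element of a finite von Neumann algebra. Let $c$ and $g$ be a
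circular and a twisted elliptic operator of the same variance, both $*$-free
from $x$. Zhong computed the Brown measure of $x+c$ and showed that an explicit
self-map of the plane pushes it forward to the Brown measure of $x+g$. We give
a short, self-contained proof of these theorems. The only input from free
probability is the expansion of moments in free cumulants. The analysis rests
on one Cauchy--Schwarz inequality, which shows that the Cauchy transform of the
Brown measure of $x+c$ is Lipschitz.

The same inequality shows that the push-forward map is a homeomorphism unless
$g$ is a rotated semicircular operator, as Zhong conjectured.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brown measures of deformed circular and elliptic operators}
Throughout, $\CM$ is a von Neumann algebra and $\phi$ is a faithful normal
tracial state on it. We write $\mu_{|y|}$ for the distribution of
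$|y|=(y^*y)^{1/2}$, and $\Delta(y)=\exp\int\log u\,d\mu_{|y|}(u)$ for the
Fuglede--Kadison determinant of $y\in\CM$. By a theorem of Brown \cite{Brown},
exactly one compactly supported probability measure $\mu_y$ on $\C$ satisfies
\begin{equation}\label{eq:brown}
 \log\Delta(y-\lambda)=\int_\C\log|\lambda-z|\,d\mu_y(z),\qquad\lambda\in\C.
\end{equation}
This is the \emph{Brown measure} of $y$.

Let $c_t$ be a circular operator of variance $t$, $*$-free from $x\in\CM$. The
measure $\mu_{x+c_t}$ is the limiting eigenvalue distribution of a
deterministic matrix perturbed by a matrix with i.i.d.\ entries
\cite{Sniady,TaoVu}, and the problem of computing it goes back to Biane and
Lehner \cite{BL}. A normal case was solved by Bordenave, Caputo and Chafa\"{\i}
\cite{BCC}. Self-adjoint $x$ was treated by PDE methods in \cite{HZ,HH1,Ho},
where it was also found that replacing $c_t$ by an elliptic operator pushes the
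Brown measure forward under an explicit map. Zhong \cite{Zhong} obtained both
the formula and the push-forward property for every $x$. Belinschi, Yin and
Zhong \cite{BYZ} then proved that $\mu_{x+c_t}$ has a density bounded by
$1/(\pi t)$, and extended the theory to unbounded and triangular elliptic
operators.

This paper gives an elementary proof of Zhong's general theorems, and of the
density bound, for arbitrary $x\in\CM$.

\subsection{Statements of the results}
Fix $t>0$ and $\gamma\in\C$ with $|\gamma|\le t$. Let $g_{t,\gamma}$ be a
twisted elliptic operator (Section~\ref{sec:elliptic}), so that $c_t=g_{t,0}$,
and let $x\in\CM$ be $*$-free from $c_t$ and from $g_{t,\gamma}$. For $w\ge0$
put
\[
 F(\lambda,w)=\int\frac{d\mu_{|\lambda-x|}(u)}{u^2+w^2}\in(0,\infty],\qquad
 \Xi_t=\{\lambda\in\C:F(\lambda,0)>1/t\}.
\]
For $\lambda\in\Xi_t$ let $w_0(\lambda)$ be the unique $w>0$ with
$F(\lambda,w)=1/t$. For $\lambda\notin\Xi_t$ let $w_0(\lambda)=0$. Define
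\begin{align}
 P(\lambda)&=\lim_{w\downarrow w_0(\lambda)}
 \phi\Big((\lambda-x)^*\big((\lambda-x)(\lambda-x)^*+w^2\big)^{-1}\Big),
 \label{eq:P}\\
 \Phi_{t,\gamma}(\lambda)&=\lambda+\gamma P(\lambda).\notag
\end{align}
The limit exists by Lemma~\ref{lem:lip}. We write
$\partial=\partial/\partial\lambda$ and $\db=\partial/\partial\bar\lambda$.

Theorems~\ref{A}--\ref{D} contain the first four theorems of
\cite[Section 1.2]{Zhong}. The main ones are Theorems~\ref{B} and~\ref{C}.

\begin{thmx}[See Section~\ref{sec:det}]\label{A}
For every $\lambda\in\C$, with $w=w_0(\lambda)$ and
$z=\Phi_{t,\gamma}(\lambda)$,
\begin{align*}
 \Delta(x+c_t-\lambda)^2&=\Delta\big(|x-\lambda|^2+w^2\big)\,e^{-w^2/t},\\
 \Delta(x+g_{t,\gamma}-z)^2&=\Delta(x+c_t-\lambda)^2\,
 e^{\Re(\gamma P(\lambda)^2)}.
\end{align*}
\end{thmx}

In \cite{Zhong} the second identity assumes that $\lambda\in\Xi_t$ and that
$\Phi_{t,\gamma}$ is non-singular at $\lambda$. Neither assumption is needed.

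\begin{thmx}[See Section~\ref{sec:density}]\label{B}
The set $\Xi_t$ is open and bounded, and the support of $\mu_{x+c_t}$ is
$\overline{\Xi_t}$. This measure has a density $\rho\le1/(\pi t)$ on $\C$, and
hence no atoms. On $\Xi_t$ the density is real analytic and strictly positive,
and
\begin{equation}\label{eq:density}
 \pi\rho=\frac1t-\db\big[\phi(x^*k^{-1})\big]
 =w_0^2\,\phi(h^{-1}k^{-1})
 +\frac{|\phi((\lambda-x)h^{-2})|^2}{\phi(h^{-2})},
\end{equation}
where $h=(\lambda-x)^*(\lambda-x)+w_0(\lambda)^2$ and
$k=(\lambda-x)(\lambda-x)^*+w_0(\lambda)^2$.
\end{thmx}

\begin{thmx}[See Section~\ref{sec:push}]\label{C}
For every Borel set $E\subset\C$,
\[
 \mu_{x+g_{t,\gamma}}(E)=\mu_{x+c_t}\big(\Phi_{t,\gamma}^{-1}(E)\big).
\]
The support of $\mu_{x+g_{t,\gamma}}$ is $\Phi_{t,\gamma}(\overline{\Xi_t})$.
\end{thmx}

Write $G_\mu(\lambda)=\int(\lambda-z)^{-1}d\mu(z)$ for the Cauchy transform of
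a measure $\mu$.

\begin{thmx}[See Section~\ref{sec:cauchy}]\label{D}
We have $G_{\mu_{x+c_t}}=P$ on all of $\C$, so that
$\Phi_{t,\gamma}(\lambda)=\lambda+\gamma G_{\mu_{x+c_t}}(\lambda)$. This Cauchy
transform is Lipschitz with constant $1/t$.
\end{thmx}

The Lipschitz bound appears to be new, as does the next theorem, which follows
from it. Part (1) is conjectured in \cite[Section 1.2]{Zhong}. Part (3) is the
``arbitrary plus elliptic'' conjecture of Hall and Ho \cite[Section 2.1]{HH2},
whose parameters $s,\tau$ are our $t,t-\gamma$.

\begin{thmx}[See Section~\ref{sec:further}]\label{E}
Suppose that $|\gamma|<t$.
\begin{enumerate}
\item $\Phi_{t,\gamma}$ is a bi-Lipschitz homeomorphism of $\C$.
\item $\mu_{x+g_{t,\gamma}}$ has a density bounded by
$t/(\pi(t^2-|\gamma|^2))$.
\item The Cauchy transform $G$ of $\mu_{x+g_{t,\gamma}}$ is Lipschitz. For
$|\gamma'|\le t$, the map $z\mapsto z+(\gamma'-\gamma)G(z)$ pushes
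$\mu_{x+g_{t,\gamma}}$ forward to $\mu_{x+g_{t,\gamma'}}$. The function
$U(\gamma,z)=\log\Delta(x+g_{t,\gamma}-z)^2$ is $C^1$ for $|\gamma|<t$, and
$\partial_\gamma U=-\frac12(\partial_zU)^2$.
\end{enumerate}
\end{thmx}

\begin{example}
For $x=0$, the set $\Xi_t$ is the disk $|\lambda|<\sqrt t$, and
$P(\lambda)=\bar\lambda/t$ there. Theorems~\ref{B} and~\ref{C} give the
circular and elliptic laws. The Lipschitz constant and both density bounds are
attained.
\end{example}

\subsection{Discussion of the method}
The proof of the push-forward property has three steps.
\begin{enumerate}
\item Pairing off one elliptic letter in the moment--cumulant formula gives a
subordination identity (Proposition~\ref{prop:sub}).
\item The Cauchy--Schwarz inequality bounds the joint variation of the two
entries of a $2\times2$ Cauchy transform (Lemma~\ref{lem:CS}). After step (1)
is inserted, the diagonal entry cancels from the two sides. What remains is a
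Lipschitz bound on the off-diagonal entry that does not depend on the
regularization (Lemma~\ref{lem:lip}).
\item A regularized Brown measure is a $2$-form
$\frac1{2\pi\ii}\,dp\wedge d\lambda$, and this form does not change when
$\lambda$ is replaced by $\lambda+\gamma p$.
\end{enumerate}

Step (2) is the main simplification. It gives the invertibility of the
regularized push-forward maps, their uniform convergence, and the density
bound. The proof in \cite{Zhong} relies on scalar and operator-valued
subordination theory and on a study of the continuity of $w_0$. It locates the
support using Brown measures of unbounded operators and a lemma from potential
theory, and it takes the density bound needed for Theorem~\ref{D} from
\cite{BYZ}. None of these is used here. Apart from calculus, we use only
\eqref{eq:brown} and the two facts on free cumulants recalled in
Section~\ref{sec:elliptic}. We do not revisit the examples computed in
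\cite[Sections 6--8]{Zhong}, or the extensions in \cite{BYZ}.

Several ingredients are borrowed. The plan of regularizing, pushing forward and
passing to the limit is Zhong's, and step (3) is the exterior derivative of an
identity between $1$-forms in \cite[Section 5.1]{Zhong}. The differentiations
that give \eqref{eq:dbar} and \eqref{eq:density} are those of \cite{HS} and
\cite{Zhong}. The identity in step (1) appears in \cite[Section 3.3]{Zhong}.
It is an instance of the Dyson equation, and our derivation is the standard one
(compare \cite{MS,EJ}). Determinants are obtained by integrating such equations
in \cite{HS,Zhong,Kargin}. For the Hermitian reduction see \cite{BSS}, and for
its quaternionic form see \cite{JN,Rogers}.

Step (2) is modelled on Biane's Lipschitz estimate for the Cauchy transform of
a measure on the line \cite{Biane}. Related estimates occur in \cite{Zhong},
once in the variable $w$ alone, and once in $\lambda$ alone for self-adjoint
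$x$ and $\lambda\notin\Xi_t$. Our observation is that the estimate should be
made in both variables together.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:sub} contains steps
(1) and (2) and the determinant formulas. Sections~\ref{sec:circ}
and~\ref{sec:ell} treat the circular and the elliptic case.

\section{Preliminaries}\label{sec:prelim}

\subsection{The regularized Brown measure}
Given $y\in\CM$, $\lambda\in\C$ and $\eps>0$, put $a=\lambda-y$,
$h=a^*a+\eps^2$ and $k=aa^*+\eps^2$. Then $h^{-1}a^*=a^*k^{-1}$, and $h$ and
$k$ have the same distribution because $\phi$ is a trace. Define the real
analytic functions
\[
 S_y(\lambda,\eps)=\phi(\log h),\qquad
 p_y(\lambda,\eps)=\phi(h^{-1}a^*),\qquad
 q_y(\lambda,\eps)=\eps\,\phi(h^{-1}).
\]
The rules $d\,\phi(\log h)=\phi(h^{-1}dh)$ and $d(h^{-1})=-h^{-1}(dh)h^{-1}$
give
\begin{align}
 dS_y&=2\Re(p_y\,d\lambda)+2q_y\,d\eps,\label{eq:dS}\\
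 \db p_y&=\phi\big(h^{-1}(1-ah^{-1}a^*)\big)
 =\eps^2\phi(h^{-1}k^{-1})>0.\label{eq:dbar}
\end{align}
Let $m$ be Lebesgue measure on $\C$. The \emph{regularized Brown measure} is
\begin{equation}\label{eq:form}
 \mu_{y,\eps}=\frac1\pi\,\db p_y(\cdot,\eps)\,dm
 =\frac1{2\pi\ii}\,dp_y(\cdot,\eps)\wedge d\lambda .
\end{equation}
As $\eps\downarrow0$, the function $S_y(\lambda,\eps)$ decreases to
$S_y(\lambda,0):=\log\Delta(y-\lambda)^2$. By \eqref{eq:brown}, this limit is
locally integrable and $\frac1\pi\db\partial S_y(\cdot,0)=\mu_y$. Hence
$\mu_{y,\eps}\to\mu_y$ as distributions. Since the measures are positive, they
also converge vaguely, that is, against every $f\in C_c(\C)$.

\subsection{The Hermitian reduction}
Let $\E:M_2(\CM)\to M_2(\C)$ apply $\phi$ to each entry. Let
$\phi_2=\frac12\operatorname{Tr}\circ\,\E$ and $\|A\|_2=\phi_2(A^*A)^{1/2}$.
For $y\in\CM$, $\lambda\in\C$ and real $\eps$, put
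\[
 H_y=\begin{bmatrix}0&y\\y^*&0\end{bmatrix},\qquad
 \Theta(\lambda,\eps)=
 \begin{bmatrix}\ii\eps&\lambda\\\bar\lambda&\ii\eps\end{bmatrix}.
\]
The map $\Theta$ is real linear, and $\Theta(\lambda,\eps)$ is
$(|\lambda|^2+\eps^2)^{1/2}$ times a unitary matrix. For $\eps>0$,
\[
 R_y(\lambda,\eps):=\big(\Theta(\lambda,\eps)-H_y\big)^{-1}
 =\begin{bmatrix}-\ii\eps k^{-1}&ah^{-1}\\a^*k^{-1}&-\ii\eps h^{-1}\end{bmatrix},
 \qquad R_y^*R_y=\begin{bmatrix}k^{-1}&0\\0&h^{-1}\end{bmatrix}.
\]
Therefore
\begin{equation}\label{eq:R}
 \E R_y=\Theta(\overline{p_y},-q_y),\qquad \|R_y\|\le1/\eps,\qquad
 |p_y|^2+q_y^2=\|\E R_y\|_2^2\le\|R_y\|_2^2=q_y/\eps .
\end{equation}

\begin{lemma}\label{lem:CS}
Let $p_j,q_j$ be the values of $p_y,q_y$ at $(\lambda_j,\eps_j)$, for $j=1,2$.
Then
\[
 |p_1-p_2|^2+(q_1-q_2)^2\le\frac{q_1}{\eps_1}\,\frac{q_2}{\eps_2}
 \Big(|\lambda_1-\lambda_2|^2+(\eps_1-\eps_2)^2\Big).
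\]
\end{lemma}

\begin{proof}
Let $R_j=R_y(\lambda_j,\eps_j)$ and
$T=\Theta(\lambda_2-\lambda_1,\eps_2-\eps_1)$, so that $R_1-R_2=R_1TR_2$. By
\eqref{eq:R}, $\E(R_1-R_2)=sV$, where $V\in M_2(\C)$ is unitary, $s\ge0$, and
$s^2$ is the left side of the claim. The Cauchy--Schwarz inequality gives
\[
 s=\phi_2(V^*R_1TR_2)\le\|T\|\,\|R_1\|_2\,\|R_2\|_2 .
\]
Square this and use $\|R_j\|_2^2=q_j/\eps_j$.
\end{proof}

\subsection{The elliptic operator}\label{sec:elliptic}
An operator $g=g_{t,\gamma}$ is \emph{twisted elliptic} if all free cumulants
of $(g,g^*)$ vanish except
\[
 \kappa_2(g,g^*)=\kappa_2(g^*,g)=t,\qquad\kappa_2(g,g)=\gamma,\qquad
 \kappa_2(g^*,g^*)=\bar\gamma .
\]
Put $Y=H_g$, and for $Z\in M_2(\C)$ put
\[
 \eta(Z)=\E(YZY)=
 \begin{bmatrix}tZ_{22}&\gamma Z_{21}\\\bar\gamma Z_{12}&tZ_{11}\end{bmatrix}.
\]

We use two facts from \cite[Lecture 11]{NS}. First, $\phi(b_1\cdots b_n)$ is
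the sum, over non-crossing partitions of the letters, of the product of the
free cumulants of the blocks. Second, a cumulant vanishes if its arguments come
from two free subalgebras and both subalgebras occur.

Let $\CN$ be the unital $C^*$-algebra generated by $x$. Take $b,b_j\in\CN$ and
$g_j\in\{g,g^*\}$, and expand $\phi(b\,g_0b_0\,g_1b_1\cdots g_nb_n)$. In a
nonzero term, the block of $g_0$ is a pair $\{g_0,g_j\}$. The letters inside
this pair and those outside it are then partitioned separately. So the moment
equals
\[
 \sum_{j=1}^n\phi(g_0g_j)\,\phi(b_0g_1b_1\cdots g_{j-1}b_{j-1})\,
 \phi(b\,b_jg_{j+1}b_{j+1}\cdots g_nb_n).
\]
Applying this to each entry, we obtain for $A,B\in M_2(\CN)$ and
$B_n=(BY)^nB$ that
\begin{equation}\label{eq:wick}
 \E(AYB_n)=\sum_{j+l=n-1}\E\big(A\,\eta(\E B_j)\,B_l\big),\qquad n\ge0.
\end{equation}

\section{Subordination functions and the Fuglede--Kadison determinant}
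\label{sec:sub}

From now on $y=x+g_{t,\gamma}$.

\subsection{The subordination identity}

\begin{proposition}\label{prop:sub}
Let $z\in\C$ and $\eps>0$, and put $p=p_y(z,\eps)$ and $q=q_y(z,\eps)$. Then
\[
 p=p_x(z-\gamma p,\ \eps+tq),\qquad q=q_x(z-\gamma p,\ \eps+tq).
\]
\end{proposition}

\begin{proof}
Let $R=R_y(z,\eps)$ and $B=R_x(z,\eps)$. If $\eps>\|Y\|$, then
$R=\sum_{n\ge0}B_n$ converges absolutely, and summing \eqref{eq:wick} gives
\[
 \E(AYR)=\E\big(A\,\eta(\E R)\,R\big),\qquad A\in M_2(\CN).
\]
For fixed $A$ both sides are real analytic in $\eps$, so this holds for all
$\eps>0$. By \eqref{eq:R},
$\Theta(z,\eps)-\eta(\E R)=\Theta(z-\gamma p,\eps+tq)$. Choosing
$A=R_x(z-\gamma p,\eps+tq)$, we get
\[
 \E A=\E\big(A(\Theta(z,\eps)-H_x-Y)R\big)
 =\E\big(A(\Theta(z,\eps)-H_x-\eta(\E R))R\big)=\E R .
\]
Now compare entries.
\end{proof}

\subsection{A Lipschitz estimate}\label{sec:lip}
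Fix $\lambda$. Since $F(\lambda,w)=q_x(\lambda,w)/w$ is continuous and strictly
decreasing in $w>0$ and tends to $0$ at infinity, the function
\[
 w\longmapsto w-tq_x(\lambda,w)=w\big(1-tF(\lambda,w)\big)
\]
is nonpositive on $(0,w_0(\lambda)]$ and is an increasing homeomorphism of
$(w_0(\lambda),\infty)$ onto $(0,\infty)$. Thus it takes each value $\eps>0$ at
exactly one point $w_\eps(\lambda)>0$, and
$w_\eps(\lambda)\downarrow w_0(\lambda)$ as $\eps\downarrow0$. Put
\[
 P_\eps(\lambda)=p_x(\lambda,w_\eps(\lambda)),\qquad
 Q_\eps(\lambda)=q_x(\lambda,w_\eps(\lambda)),\qquad
 \Phi^{(\eps)}(\lambda)=\lambda+\gamma P_\eps(\lambda).
\]
By this definition and \eqref{eq:R},
\begin{equation}\label{eq:bounds}
 w_\eps=\eps+tQ_\eps,\qquad |P_\eps|^2+Q_\eps^2\le Q_\eps/w_\eps<1/t .
\end{equation}

\begin{lemma}\label{lem:lip}
For $\eps>0$ and $\lambda\ne\lambda'$,
\begin{equation}\label{eq:lip}
 |P_\eps(\lambda)-P_\eps(\lambda')|<|\lambda-\lambda'|/t .
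\end{equation}
The limit \eqref{eq:P} exists, and $P_\eps\to P$ uniformly on $\C$ as
$\eps\downarrow0$. In particular, $P$ is Lipschitz with constant $1/t$, and
$|P|\le t^{-1/2}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:CS} to $x$ at the points $(\lambda,w_\eps(\lambda))$ and
$(\lambda',w_{\eps'}(\lambda'))$. Let $\delta$ denote the difference between
the two values of a quantity. By \eqref{eq:bounds}, for some $\theta<1$,
\[
 |t\,\delta P|^2+(t\,\delta Q)^2\le
 \theta\big(|\delta\lambda|^2+(\delta\eps+t\,\delta Q)^2\big).
\]
If $\delta\eps=0$, this gives $|t\,\delta P|^2\le\theta|\delta\lambda|^2$,
which proves \eqref{eq:lip}. If $\delta\lambda=0$, then since
$0<Q_\eps<t^{-1/2}$ it gives
\[
 |t\,\delta P|^2\le(\delta\eps)^2+2\sqrt t\,|\delta\eps| .
\]
So $P_\eps$ converges uniformly as $\eps\downarrow0$. The limit is
\eqref{eq:P}, because $\eps\mapsto w_\eps(\lambda)$ is an increasing bijection
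of $(0,\infty)$ onto $(w_0(\lambda),\infty)$.
\end{proof}

\begin{corollary}\label{cor:diffeo}
We have $P_\eps=p_{x+c_t}(\cdot,\eps)$. The map $\Phi^{(\eps)}$ is a
diffeomorphism of $\C$, and
\begin{equation}\label{eq:transport}
 p_y(\Phi^{(\eps)}(\lambda),\eps)=P_\eps(\lambda),\qquad
 q_y(\Phi^{(\eps)}(\lambda),\eps)=Q_\eps(\lambda).
\end{equation}
\end{corollary}

\begin{proof}
Given $z$, let $p,q$ be as in Proposition~\ref{prop:sub} and put
$\lambda=z-\gamma p$. By that proposition, $w=\eps+tq$ solves
$w-tq_x(\lambda,w)=\eps$. Hence $w=w_\eps(\lambda)$, and so
$p=P_\eps(\lambda)$, $q=Q_\eps(\lambda)$ and $z=\Phi^{(\eps)}(\lambda)$. The
case $\gamma=0$ is the first claim, which shows that $\Phi^{(\eps)}$ is smooth.
For general $\gamma$ we have found a smooth right inverse
$z\mapsto z-\gamma p_y(z,\eps)$ of $\Phi^{(\eps)}$. Since $|\gamma|\le t$, the
map $\Phi^{(\eps)}$ is injective by \eqref{eq:lip}. The remaining claims
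follow.
\end{proof}

\subsection{The determinant formulas}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{A}]
Regard $p=p_y$, $q=q_y$, $\lambda=z-\gamma p$ and $w=\eps+tq$ as functions of
$(z,\eps)$. By \eqref{eq:dS} and Proposition~\ref{prop:sub},
\[
 d\big[S_y(z,\eps)-S_x(\lambda,w)\big]
 =2\Re\big(p\,(dz-d\lambda)\big)+2q\,(d\eps-dw)
 =d\big[\Re(\gamma p^2)-tq^2\big].
\]
As $\eps\to\infty$ with $z$ fixed, $p$ and $q$ tend to $0$, and both
$S_y(z,\eps)$ and $S_x(\lambda,w)$ equal $2\log\eps+o(1)$. So the two brackets
are equal. By Corollary~\ref{cor:diffeo}, this says that for all $\lambda$
\[
 S_y(\Phi^{(\eps)}(\lambda),\eps)=S_x(\lambda,w_\eps(\lambda))
 +\Re\big(\gamma P_\eps(\lambda)^2\big)-(w_\eps(\lambda)-\eps)^2/t .
\]
By \eqref{eq:transport} and \eqref{eq:bounds} we have $|p_y|\le t^{-1/2}$, so
$S_y(\cdot,\eps)$ is Lipschitz uniformly in $\eps$. On the left we may
therefore replace $\Phi^{(\eps)}(\lambda)$ by $\Phi_{t,\gamma}(\lambda)$, with
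an error that tends to $0$ as $\eps\downarrow0$. Monotone convergence now gives
\[
 S_y(\Phi_{t,\gamma}(\lambda),0)=S_x(\lambda,w_0(\lambda))
 +\Re\big(\gamma P(\lambda)^2\big)-w_0(\lambda)^2/t .
\]
The case $\gamma=0$ is the first formula. Comparing it with the general case
gives the second.
\end{proof}

\section{Addition with a circular operator}\label{sec:circ}

\subsection{The density and the support}\label{sec:density}

\begin{proof}[Proof of Theorem~\ref{B}]
The set $\Xi_t$ is the union over $w>0$ of the open sets
$\{F(\cdot,w)>1/t\}$. It is bounded because
$F(\lambda,0)\le(|\lambda|-\|x\|)^{-2}$ for $|\lambda|>\|x\|$.

By Corollary~\ref{cor:diffeo}, $\mu_{x+c_t,\eps}$ has density
$\frac1\pi\db P_\eps$, which is at most $1/(\pi t)$ by \eqref{eq:lip}. Letting
$\eps\downarrow0$ gives
\[
 \mu_{x+c_t}\le\frac m{\pi t},\qquad
 \mu_{x+c_t}=\frac1\pi\db P\quad\text{as distributions}.
\]
It remains to compute $\db P$.

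\emph{Inside $\Xi_t$.} Let $a=\lambda-x$, and let $h,k$ be as in the theorem.
Since $\partial_wF<0$, the implicit function theorem shows that $w_0$ is real
analytic on $\Xi_t$. Hence so is $P=\phi(a^*k^{-1})=\phi(h^{-1}a^*)$. From
$\phi(k^{-1})=1/t$ we get $P=\bar\lambda/t-\phi(x^*k^{-1})$, which gives the
first formula in \eqref{eq:density}. Applying $\db$ to $\phi(h^{-1})=1/t$, and
to $P$ with the help of \eqref{eq:dbar}, we find
\[
 \phi(ah^{-2})+\phi(h^{-2})\,\db(w_0^2)=0,\qquad
 \db P=w_0^2\,\phi(h^{-1}k^{-1})-\phi(h^{-2}a^*)\,\db(w_0^2).
\]
Eliminating $\db(w_0^2)$ gives the second formula, which is strictly positive.

\emph{Outside $\overline{\Xi_t}$.} Here $F(\lambda,0)\le1/t$. Let $w>0$, and
now let $h=a^*a+w^2$ and $k=aa^*+w^2$. By \eqref{eq:dbar} and the
Cauchy--Schwarz inequality,
\[
 0<\db p_x(\lambda,w)\le w^2\phi(h^{-2})
 =\int\frac{w^2}{(u^2+w^2)^2}\,d\mu_{|\lambda-x|}(u).
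\]
The integrand is dominated by $u^{-2}$, whose integral is at most $1/t$. So
$\db p_x(\lambda,w)$ is bounded by $1/t$ and tends to $0$ as $w\downarrow0$.
Also $p_x(\lambda,w)\to P(\lambda)$, and $|p_x(\lambda,w)|^2\le1/t$ by
\eqref{eq:R}. By bounded convergence, $\db P=0$ as a distribution on
$\C\setminus\overline{\Xi_t}$. Since $\rho>0$ on $\Xi_t$, the support is
exactly $\overline{\Xi_t}$.
\end{proof}

\subsection{The Cauchy transform}\label{sec:cauchy}

\begin{proof}[Proof of Theorem~\ref{D}]
The function $G_{\mu_{x+c_t}}$ is continuous, since it is the convolution of
the locally integrable function $1/\lambda$ with a bounded, compactly supported
density. By \eqref{eq:brown}, it equals $\partial S_{x+c_t}(\cdot,0)$ as a
distribution. On the other hand, $\partial S_{x+c_t}(\cdot,\eps)=P_\eps$
converges uniformly to $P$. So $S_{x+c_t}(\cdot,0)$ is $C^1$, with
$\partial S_{x+c_t}(\cdot,0)=P$. The two continuous functions therefore agree
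everywhere. The Lipschitz bound is in Lemma~\ref{lem:lip}.
\end{proof}

\section{Addition with an elliptic operator}\label{sec:ell}

\subsection{The push-forward property}\label{sec:push}

\begin{proof}[Proof of Theorem~\ref{C}]
Pull back the form $dp_y(\cdot,\eps)\wedge dz$ by the diffeomorphism
$z=\Phi^{(\eps)}(\lambda)$. By \eqref{eq:transport}, the result is
\begin{equation}\label{eq:wedge}
 dP_\eps\wedge(d\lambda+\gamma\,dP_\eps)=dP_\eps\wedge d\lambda .
\end{equation}
By \eqref{eq:form}, this says that $\Phi^{(\eps)}$ pulls $\mu_{y,\eps}$ back to
$\mu_{x+c_t,\eps}$. Both forms are strictly positive, so $\Phi^{(\eps)}$
preserves orientation. The change of variables formula gives
\[
 \int f\,d\mu_{y,\eps}=\int f\circ\Phi^{(\eps)}\,d\mu_{x+c_t,\eps},
 \qquad f\in C_c(\C).
\]
By Lemma~\ref{lem:lip}, $f\circ\Phi^{(\eps)}\to f\circ\Phi_{t,\gamma}$
uniformly. These functions vanish outside a fixed compact set, because
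$|\Phi^{(\eps)}(\lambda)-\lambda|\le\sqrt t$. Vague convergence of the measures
therefore yields
\[
 \int f\,d\mu_y=\int f\circ\Phi_{t,\gamma}\,d\mu_{x+c_t},
\]
which is the push-forward property. Finally, $\Phi_{t,\gamma}$ is continuous
and $\mu_{x+c_t}$ has compact support $\overline{\Xi_t}$, so $\mu_y$ has
support $\Phi_{t,\gamma}(\overline{\Xi_t})$.
\end{proof}

This completes the proofs of Theorems~\ref{A}--\ref{D}.

\subsection{Further properties when $|\gamma|<t$}\label{sec:further}

\begin{proof}[Proof of Theorem~\ref{E}]
Put $r=|\gamma|/t<1$.

(1) The map $\gamma P$ is Lipschitz with constant $r$. So $\Phi_{t,\gamma}$
changes distances by a factor between $1-r$ and $1+r$. It is onto, because for
each $z$ the contraction $\lambda\mapsto z-\gamma P(\lambda)$ has a fixed
point.

(2) Let $\beta=t\,\db P_\eps>0$. The differential of $P_\eps$ has norm
$|\partial P_\eps|+|\db P_\eps|$, so \eqref{eq:lip} gives
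$t|\partial P_\eps|\le1-\beta$. The Jacobian $J$ of $\Phi^{(\eps)}$ thus
satisfies
\begin{align*}
 J=|1+\gamma\,\partial P_\eps|^2-r^2\beta^2
 &\ge(1-r+r\beta)^2-r^2\beta^2\\
 &=(1-r)(1-r+2r\beta)\ge(1-r^2)\beta .
\end{align*}
By \eqref{eq:wedge}, the density of $\mu_{y,\eps}$ at $\Phi^{(\eps)}(\lambda)$
is $\beta/(\pi tJ)\le1/(\pi t(1-r^2))$. Now let $\eps\downarrow0$.

(3) By (1) and Lemma~\ref{lem:lip}, $(\Phi^{(\eps)})^{-1}$ converges uniformly
to $\Phi_{t,\gamma}^{-1}$. So by \eqref{eq:transport}, $p_y(\cdot,\eps)$
converges uniformly to the Lipschitz function $P\circ\Phi_{t,\gamma}^{-1}$. In
view of (2), the proof of Theorem~\ref{D} shows that this function is $G$.
Hence $\Phi_{t,\gamma'}\circ\Phi_{t,\gamma}^{-1}(z)=z+(\gamma'-\gamma)G(z)$,
and the push-forward claim follows from Theorem~\ref{C}.

The solution $\lambda$ of $z=\lambda+\gamma P(\lambda)$ is locally Lipschitz in
$(\gamma,z)$, since $P$ is bounded and Lipschitz with constant $1/t$. The same
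is then true of $p=P(\lambda)$. Theorem~\ref{A} reads
$U=S_{x+c_t}(\lambda,0)+\Re(\gamma p^2)$, and
$dz=d\lambda+\gamma\,dp+p\,d\gamma$ almost everywhere. So, almost everywhere,
\[
 dU=2\Re(p\,d\lambda)+\Re(p^2\,d\gamma+2\gamma p\,dp)
 =2\Re(p\,dz)-\Re(p^2\,d\gamma).
\]
The function $U$ is locally Lipschitz and the last form is continuous. Hence
$U$ is $C^1$, with $\partial_zU=p$ and $\partial_\gamma U=-p^2/2$.
\end{proof}

\end{document}
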